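\documentclass[10pt,twoside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\frs}[1]{\mathfrak{s}_{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Complex structures on almost nilpotent Lie algebras]{Complex structures on a class of almost nilpotent Lie algebras: a short proof of the classification}
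\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fino and Paradiso determined the six-dimensional strongly unimodular almost nilpotent Lie algebras which carry a complex structure and whose nilradical has one-dimensional commutator. We give a short proof of their theorem which uses no prior classification of Lie algebras. We first bring every such complex structure to one of four normal forms by elementary linear algebra, and then read off the Lie algebras. The classifications of SKT and balanced structures follow from the same normal forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a real solvable Lie algebra with nilradical $\fn$, and put $\fn^0=\fn$, $\fn^{l+1}=[\fn,\fn^l]$. One calls $\fg$ \emph{almost nilpotent} if $\dim\fg/\fn=1$, and \emph{strongly unimodular} if every $\ad_X$ has trace zero on every quotient $\fn^l/\fn^{l+1}$. The second condition holds whenever the simply connected group $G$ of $\fg$ has a lattice $\Gamma$ \cite{Gar}. A complex structure $J$ on $\fg$ then makes $\Gamma\backslash G$ a compact complex manifold.

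In \cite[Theorems 3.1 and 3.2]{FP1}, Fino and Paradiso classified the six-dimensional strongly unimodular almost nilpotent Lie algebras with $\dim\fn^1=1$ which admit a complex structure. They found nine algebras or families for $J\fn^1\not\subset\fn$, and seven for $J\fn^1\subset\fn$. This is the theorem we reprove. Their argument takes $29$ candidate algebras or families from the classification of \v{S}nobl and Winternitz \cite{SW} and tests each of them twice. For $J\fn^1\not\subset\fn$, most candidates are tested by solving polynomial equations in the entries of a $4\times4$ matrix, and these computations are not printed. For $J\fn^1\subset\fn$, the unwanted candidates are removed by twelve separate arguments. We know of no other proof. The sequel \cite{FP2}, which deals with the remaining nilradicals, quotes the result.

Here we start from $J$ and let it choose the basis, so that no candidates have to be listed or excluded. When $J\fn^1\not\subset\fn$, the basis comes from the Jordan form of a complex $2\times2$ matrix. When $J\fn^1\subset\fn$, we split $\fg$ into three complex lines, and a single family of structure equations accounts for all seven answers. Only the names of the Lie algebras are taken from \cite{SW}.

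Several ingredients come from earlier work. The division into two cases and the data $(A,\eta)$ below are those of \cite{FP1}. The facts obtained at the start of our two propositions (the first paragraph of one proof and Step 1 of the other) have counterparts there in matrix form, and we prove them afresh. Normalizing the complex structure equations before identifying the real Lie algebra is the method of \cite{Sal,Uga,FOU}. For almost abelian Lie algebras, the maximal $J$-invariant subspace of the abelian ideal was used in \cite{LRV}, and Jordan forms in \cite{ABDGH}.

In Section \ref{sec_char} we obtain the normal forms, and in Section \ref{sec_class} we deduce the classification, Theorem \ref{main}. Section \ref{sec_metrics} is an application, in which we recover the six-dimensional SKT and balanced classifications of \cite{FP1}. The results of that paper on higher dimensions, flows and generalized K\"ahler structures are not considered.

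\section{Characterization of complex structures}\label{sec_char}

Throughout the paper, $\fg$ is six-dimensional, almost nilpotent and strongly unimodular, and $\fn^1=\R z$ with $z\neq0$. Given a basis $\{f_k\}$ with dual basis $\{f^k\}$, we write $f^{jk}=f^j\wedge f^k$ and describe $\fg$ by the list $(df^1,\ldots,df^6)$, where $d\xi(X,Y)=-\xi([X,Y])$.

Every $\ad_X$ has trace zero on the ideal $\R z$, so $z$ is central in $\fg$. Define a $2$-form $\eta\ne0$ on $\fn/\R z$ by $[X,Y]=-\eta(X,Y)z$. For $t\notin\fn$, let $A$ be the endomorphism of $\fn/\R z$ induced by $\ad_t$. It depends only on $t$ modulo $\fn$, and
\begin{equation}\label{basic}
\tr A=0,\qquad A\text{ is not nilpotent},\qquad A^*\eta\coloneqq\eta(A\cdot,\cdot)+\eta(\cdot,A\cdot)=0 .
\end{equation}
The first property is part of strong unimodularity. The second holds because $\fg$ is not nilpotent. The third is the Jacobi identity together with $[t,z]=0$.

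A complex structure is an endomorphism $J$ of $\fg$ with $J^2=-\mathrm{Id}$ and
\[
N(X,Y)\coloneqq[JX,JY]-J[JX,Y]-J[X,JY]-[X,Y]=0 .
\]
We use two standard reformulations of $N=0$. One is that the differentials of $(1,0)$-forms have no $(0,2)$-part. The other is that
\begin{equation}\label{T}
T_X\coloneqq\ad_{JX}-J\ad_X\quad\text{commutes with $J$ for every }X\in\fg,
\end{equation}
since $N(X,\cdot)=T_XJ-JT_X$. In particular, $\ad_{Jz}=T_z$ commutes with $J$.

Fix a complex structure $J$ and let $\fk=\fn\cap J\fn$. This is the largest $J$-invariant subspace of $\fn$, and it has real dimension four. We call $Jz\notin\fn$ case (1) and $Jz\in\fn$ case (2).

\subsection{Case (1)}

\begin{proposition}\label{prop1}
If $Jz\notin\fn$, then $\fg$ has a basis with $Jf_1=f_6$, $Jf_2=f_3$, $Jf_4=f_5$ and $df^6=0$ in which $\alpha=f^2+if^3$, $\beta=f^4+if^5$ and $f^1$ satisfy one of
\[
\begin{array}{llll}
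\mathrm{(A)}& d\alpha=-ip\,\alpha\wedge f^6, & d\beta=-iq\,\beta\wedge f^6, & df^1=rf^{23}+sf^{45};\\[3pt]
\mathrm{(B)}& d\alpha=(a-iq)\,\alpha\wedge f^6, & d\beta=(-a-iq)\,\beta\wedge f^6, & df^1=f^{24}+f^{35};\\[3pt]
\mathrm{(C)}& d\alpha=-i\,\alpha\wedge f^6, & d\beta=(\alpha-i\beta)\wedge f^6, & df^1=rf^{23}\ \text{ or }\ r(f^{24}+f^{35}).
\end{array}
\]
The parameters are real, with $(p,q)\ne(0,0)\ne(r,s)$ in {\rm(A)}, $a\ne0$ in {\rm(B)} and $r\neq0$ in {\rm(C)}. Conversely, these equations imply that $J$ is integrable.
\end{proposition}

\begin{proof}
Take $t=Jz$, so that $\fg=\R z\oplus\fk\oplus\R t$, and let $f^1,f^6$ be the coordinates along $z,t$. Since $\ad_t$ commutes with $J$, its image is a $J$-invariant subspace of $\fn$ and so lies in $\fk$. We may therefore identify $A$ with the complex-linear map $\ad_t|_{\fk}$, and
\[
df^1=\eta,\qquad d\varphi=(\varphi\circ A)\wedge f^6\quad(\varphi\in\fk^*),\qquad df^6=0.
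\]
For $X,Y\in\fk$, the $z$-component of $N(X,Y)$ is $\eta(X,Y)-\eta(JX,JY)$. Hence $\eta$ has type $(1,1)$, and in any complex linear coordinates $\alpha=f^2+if^3$, $\beta=f^4+if^5$ on $\fk$ we have
\[
\eta=rf^{23}+sf^{45}+\re(w\,\alpha\wedge\bar\beta),\qquad r,s\in\R,\ w\in\C .
\]
Note that $\alpha\wedge\bar\alpha=-2if^{23}$ and $\re(\alpha\wedge\bar\beta)=f^{24}+f^{35}$.

By \eqref{basic}, the eigenvalues $\lambda,\mu$ of $A$ on $\fk\cong\C^2$ are not both zero, and $\re(\lambda+\mu)=0$. Suppose first that $A$ is diagonalizable, with $\alpha\circ A=\lambda\alpha$ and $\beta\circ A=\mu\beta$. Then $A^*\eta=0$ reads
\[
r\re\lambda=s\re\mu=w(\lambda+\bar\mu)=0 .
\]
If $\re\lambda\ne0$, then $r=s=0$, so $w\neq0$ and $\mu=-\bar\lambda$. Replacing $\alpha$ by $w\alpha$ gives (B). If $\re\lambda=0$, then either $w=0$, or $\lambda=\mu$ and we are free to choose coordinates diagonalizing $\eta$. This gives (A).

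Suppose now that $A$ is not diagonalizable. Then $\lambda=\mu$ is imaginary and non-zero. After rescaling $z$, and with it $t$, we can take $\alpha\circ A=-i\alpha$ and $\beta\circ A=\alpha-i\beta$. Now
\[
0=A^*\eta=s(f^{25}-f^{34})+2\im(w)f^{23},
\]
so $s=0$ and $w$ is real. If $w\ne0$, replacing $\beta$ by $\beta-\frac{ir}{2w}\alpha$ removes the term $rf^{23}$. Thus $\eta$ is a multiple of $f^{23}$ or of $f^{24}+f^{35}$, which is (C).

For the converse, $d\alpha$, $d\beta$ and $d(f^1+if^6)$ have no $(0,2)$-part.
\end{proof}

\subsection{Case (2)}

\begin{proposition}\label{prop2}
If $Jz\in\fn$, then $\fg$ has a basis with $Jf_1=f_2$, $Jf_3=f_6$, $Jf_4=f_5$ and structure equations
\begin{equation}\tag{D}
(af^{23}+cf^{45}+rf^{36},\ af^{26}+sf^{36},\ -af^{36},\ qf^{56},\ -qf^{46},\ 0),
\end{equation}
where $a,c,q,r,s\in\R$ and $(a,c)\ne(0,0)\ne(a,q)$. Conversely, these equations imply that $J$ is integrable.
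\end{proposition}

\begin{proof}
Let $y=Jz$ and $\fp=\R z\oplus\R y\subset\fk$. Choose $x\in\fn\setminus\fk$ and put $t=Jx\notin\fn$.

\emph{Step 1: the eigenvalues of $A$.} Since $\ad_y$ commutes with $J$, the subspace $[y,\fk]$ of the line $\R z$ is $J$-invariant, hence zero. For the same reason $[t,y]=J[x,y]$. So, for some $a\in\R$,
\begin{equation}\label{y}
[y,\fk]=0,\qquad [x,y]=az,\qquad [t,y]=ay .
\end{equation}
On $\fn$, the maps $\ad_t$ and $T_x$ agree modulo $\R y$. Thus $T_x$ preserves $\fn$, and by \eqref{T} it preserves $\fk$. It follows that $\ad_t$ preserves the flag $\fp\subset\fk\subset\fn$ and acts on the complex line $\fk/\fp$ by a scalar $\lambda\in\C$. If $b$ is its eigenvalue on $\fn/\fk$, the eigenvalues of $A$ are $a,\lambda,\bar\lambda,b$. Taking the trace, and applying $\ad_t$ to $[x,y]=az$, we find
\[
a+b+2\re\lambda=0,\qquad a(a+b)=0 .
\]
Suppose that $\re\lambda\ne0$. Then $a=0$ and $b=-2\re\lambda$, and $\eta$ descends to $\fn/\fp$ by \eqref{y}. The eigenvalues of $A^*$ on $\Lambda^2(\fn/\fp)^*$ are the pairwise sums of $\lambda,\bar\lambda,b$, namely $2\re\lambda,-\bar\lambda,-\lambda$. None is zero, which contradicts $A^*\eta=0$. Hence $b=-a$ and $\lambda=-iq$ with $q\in\R$, and $(a,q)\ne(0,0)$ by \eqref{basic}.

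\emph{Step 2: the choice of $x$.} As $-a\ne\pm iq$, the map $\ad_t+a$ is invertible on $\fk/\fp$. So we can add an element of $\fk$ to $x$ to make its class in $\fn/\fp$ an eigenvector. This changes $t=Jx$ by an element of $\fk$, which affects neither $A$ nor \eqref{y}. We now have
\begin{equation}\label{x}
[t,x]=-ax+rz+sy,\qquad r,s\in\R .
\end{equation}

\emph{Step 3: a complement of $\fp$ in $\fk$.} We look for a complex line $W$ with
\begin{equation}\label{W}
\fk=\fp\oplus W,\qquad [x,W]=0,\qquad [t,W]\subset W .
\end{equation}
Let $\fc=\{u\in\fk:[x,u]=0\}$, and note that $\ad_t=T_x$ on $\fc$. Applying $\ad_t$ to $[x,u]\in\R z$ and using \eqref{y} and \eqref{x} gives
\begin{equation}\label{jac}
[x,[t,u]]=a[x,u],\qquad u\in\fk .
\end{equation}
In particular $T_x$ preserves $\fc$, and by \eqref{T} it preserves $J\fc$ too. If $a\ne0$, then $\fc$ is a hyperplane of $\fk$ not containing $y$, so $W=\fc\cap J\fc$ satisfies \eqref{W}. If $a=0$, then $q\ne0$, so $\fk=\fp+[t,\fk]$, and $\fc=\fk$ by \eqref{y} and \eqref{jac}. Then $\ad_t|_\fk$ is complex-linear with eigenvalues $0$ and $-iq$, and we take for $W$ the second eigenspace.

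Pick $u\in W\setminus\{0\}$ and let $c=\eta(u,Ju)$. Since $W\cong\fk/\fp$, we have $\ad_t=-qJ$ on $W$. Together with \eqref{y}, \eqref{x} and \eqref{W}, this says that the basis $(z,y,x,u,Ju,t)$ satisfies (D). Also $(a,c)\neq(0,0)$, because $\eta\ne0$.

For the converse, $f^{36}$ and $f^{45}$ have type $(1,1)$, and (D) gives
\begin{gather*}
d(f^1+if^2)=af^2\wedge(f^3+if^6)+cf^{45}+(r+is)f^{36},\\
d(f^3+if^6)=-af^{36},\qquad d(f^4+if^5)=-iq(f^4+if^5)\wedge f^6 .
\end{gather*}
None of these has a $(0,2)$-part.
\end{proof}

\section{Classification in dimension six}\label{sec_class}

It remains to forget $J$ and normalize the parameters.

\begin{theorem}[Fino--Paradiso]\label{main}
Let $\fg$ be a strongly unimodular almost nilpotent Lie algebra of dimension six with $\dim\fn^1=1$.

\smallskip\noindent
{\rm(1)} A complex structure with $J\fn^1\not\subset\fn$ exists if and only if $\fg$ is isomorphic to one of
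\begin{align*}
\mathfrak h_3\oplus\frs{3.3}^0&=(f^{23},0,0,f^{56},-f^{46},0),\\
\frs{4.7}\oplus\R^2&=(f^{23},f^{36},-f^{26},0,0,0),\\
\frs{6.44}&=(f^{23},f^{36},-f^{26},f^{26}+f^{56},f^{36}-f^{46},0),\\
\frs{6.52}^{0,b}&=(f^{23},f^{36},-f^{26},bf^{56},-bf^{46},0),\quad b>0,\\
\frs{6.159}&=(f^{24}+f^{35},0,-f^{56},0,f^{36},0),\\
\frs{6.162}^1&=(f^{24}+f^{35},f^{26},f^{36},-f^{46},-f^{56},0),\\
\frs{6.165}^a&=(f^{24}+f^{35},af^{26}+f^{36},-f^{26}+af^{36},-af^{46}+f^{56},-f^{46}-af^{56},0),\quad a>0,\\
\frs{6.166}^a&=(f^{24}+f^{35},-f^{46},-af^{56},f^{26},af^{36},0),\quad 0<|a|\le1,\\
\frs{6.167}&=(f^{24}+f^{35},f^{36},-f^{26},f^{26}+f^{56},f^{36}-f^{46},0).
\end{align*}
One may take $Jf_1=f_6$, $Jf_2=-f_4$, $Jf_3=f_5$ on $\frs{6.159}$ and $\frs{6.166}^a$, and $Jf_1=f_6$, $Jf_2=f_3$, $Jf_4=f_5$ on the others.

\smallskip\noindent
{\rm(2)} A complex structure with $J\fn^1\subset\fn$ exists if and only if $\fg$ is isomorphic to one of the algebras below. One may take $Jf_1=y$, $Jx=f_6$, $Ju=v$.
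\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{r@{\;}l@{\qquad}l}
&&(y,x,u,v)\\ \hline
\frs{4.6}\oplus\R^2&=(f^{23},f^{26},-f^{36},0,0,0)&(f_2,f_3,f_4,f_5)\\
\frs{4.7}\oplus\R^2&=(f^{23},f^{36},-f^{26},0,0,0)&(f_4,f_5,f_2,f_3)\\
\frs{5.16}\oplus\R&=(f^{23}+f^{46},f^{36},-f^{26},0,0,0)&(-f_5,f_4,f_2,f_3)\\
\frs{6.25}&=(f^{23},f^{36},-f^{26},0,f^{46},0)&(-f_5,f_4,f_2,f_3)\\
\frs{6.51}^{a,0}&=(f^{23},af^{26},-af^{36},f^{56},-f^{46},0),\ a>0&(af_2,f_3,f_4,f_5)\\
\frs{6.158}&=(f^{24}+f^{35},0,f^{36},0,-f^{56},0)&(f_3,f_5,f_2,f_4)\\
\frs{6.164}^a&=(f^{24}+f^{35},af^{26},f^{56},-af^{46},-f^{36},0),\ a>0&(af_2,f_4,f_3,f_5)
\end{array}
\]
\end{theorem}

\begin{proof}
In every listed algebra, $\fn$ is spanned by $f_1,\ldots,f_5$ and $\fn^1=\R f_1$. The proposed structures are integrable because they are in normal form. In (1), the given basis satisfies (A), (B) or (C), except that for $\frs{6.159}$ and $\frs{6.166}^a$ one uses $(f_1,f_2,-f_4,f_3,f_5,f_6)$, which satisfies (A). In (2), the basis $(f_1,y,x,u,v,f_6)$ satisfies (D).

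For the other implication, Propositions \ref{prop1} and \ref{prop2} leave four forms to identify. We use freely that rescaling $f^6$ rescales $A$.

\emph{Form} (A). The real equations are
\[
(rf^{23}+sf^{45},pf^{36},-pf^{26},qf^{56},-qf^{46},0).
\]
Conjugating $\alpha$ changes the signs of $p,r$, and conjugating $\beta$ those of $q,s$. By exchanging, conjugating and rescaling $\alpha$ and $\beta$, we arrange $r=1$ and $s\in\{0,1\}$. If $s=0$, we can reach $(p,q)=(0,1)$, $(1,0)$ or $(1,b)$ with $b>0$. These are $\mathfrak h_3\oplus\frs{3.3}^0$, $\frs{4.7}\oplus\R^2$ and $\frs{6.52}^{0,b}$. If $s=1$, we can reach $(p,q)=(0,-1)$ or $(-1,-a)$ with $0<|a|\le1$. After exchanging $f^3$ and $f^4$, these are $\frs{6.159}$ and $\frs{6.166}^a$.

\emph{Form} (B). The substitution $(\alpha,\beta)\mapsto(\beta,-\alpha)$ changes only the sign of $a$. So we can reach $(a,q)=(1,0)$, which is $\frs{6.162}^1$, or $q=1$ and $a>0$, which is $\frs{6.165}^a$.

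\emph{Form} (C). Rescaling $f^1$ makes $r=1$ and gives $\frs{6.44}$ or $\frs{6.167}$.

\emph{Form} (D), $a\ne0$. Replacing $f^1$ by $f^1+\frac ra f^3$ and $f^2$ by $f^2+\frac s{2a}f^3$ removes $r$ and $s$. Rescaling $f^1$ and $f^2$ then gives
\[
(f^{23}+\varepsilon f^{45},af^{26},-af^{36},qf^{56},-qf^{46},0),\qquad\varepsilon\in\{0,1\}.
\]
The substitution $(f^2,f^3)\mapsto(f^3,-f^2)$ changes only the sign of $a$. So again we can reach $(a,q)=(1,0)$, or $q=1$ and $a>0$. For $\varepsilon=0$ these are $\frs{4.6}\oplus\R^2$ and $\frs{6.51}^{a,0}$. For $\varepsilon=1$ they are $\frs{6.158}$, in the coframe $(f^1,f^4,f^2,f^5,f^3,f^6)$, and $\frs{6.164}^a$, after exchanging $f^3$ and $f^4$.

\emph{Form} (D), $a=0$. Here $cq\ne0$, and we make $c=q=1$ by rescaling $f^1$ and $f^6$. In the coframe $(f^1,f^4,f^5,f^3,f^2,f^6)$, renumbered in this order, the equations are
\[
(f^{23}+rf^{46},f^{36},-f^{26},0,sf^{46},0).
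\]
If $r=s=0$, this is $\frs{4.7}\oplus\R^2$. If $s=0\ne r$, rescaling $f^4$ gives $\frs{5.16}\oplus\R$. If $s\ne0$, replacing $f^1$ by $f^1-\frac rs f^5$ and rescaling $f^5$ gives $\frs{6.25}$.
\end{proof}

\begin{remark}
Our equations for $\frs{6.167}$ are those of \cite[Table 2]{FP1}. In the arXiv text of \cite[Theorem 3.1]{FP1} the second entry is printed as $-f^{36}$. This is a misprint, since it would give $d^2f^1\ne0$.
\end{remark}

\section{SKT and balanced structures}\label{sec_metrics}

A Hermitian metric $g$ on $(\fg,J)$, with fundamental form $\omega=g(J\cdot,\cdot)$, is \emph{SKT} if $dd^c\omega=0$ and \emph{balanced} if $d(\omega^2)=0$. Here $d^c=i(\bar\partial-\partial)$. On $(1,1)$-forms $d^c=Jd$, where $J$ acts multiplicatively on forms and $J\xi=-\xi\circ J$ on $1$-forms.

Since $\fg$ is unimodular, $d$ and $d^c$ vanish on $5$-forms. Hence, for every $2$-form $\sigma$ and $1$-form $\xi$,
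\begin{equation}\label{parts}
dd^c\sigma\wedge\omega=\sigma\wedge dd^c\omega,\qquad d\xi\wedge\omega^2=\xi\wedge d(\omega^2).
\end{equation}
Let $(\sigma_1,\sigma_2,\sigma_3)$ denote $(f^{16},f^{23},f^{45})$ in (A)--(C) and $(f^{12},f^{36},f^{45})$ in (D). For any Hermitian metric, $\sigma_j\wedge\omega^2$ and $\sigma_j\wedge\sigma_k\wedge\omega$, $j\neq k$, are positive multiples of $\omega^3$. With \eqref{parts}, this gives obstructions which apply to all metrics at once. The device is the easy direction of the criteria by positive currents in \cite{Mic,Egi}.

\begin{proposition}\label{metrics}
Let $(\fg,J)$ be in one of the forms {\rm(A)--(D)}.
\begin{itemize}
\item[\rm(i)] An SKT metric exists exactly for {\rm(A)} with $rs=0$ and for {\rm(D)} with $rc=0$.
\item[\rm(ii)] A balanced metric exists exactly for {\rm(A)} with $rs<0$, for {\rm(B)}, for {\rm(C)} with $df^1=r(f^{24}+f^{35})$, and for {\rm(D)} with $a=s=0$ and $rc<0$.
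\end{itemize}
When such a metric exists, it can be chosen so that the basis $\{f_k\}$ is orthogonal.
\end{proposition}

\begin{proof}
(i) By \eqref{parts}, there is no SKT metric if some $dd^c\sigma$ is a non-zero multiple of $\sigma_j\wedge\sigma_k$, $j\neq k$. In (A)--(C) we have $d\sigma_1=\eta\wedge f^6$, so $d^c\sigma_1=-\eta\wedge f^1$ and $dd^c\sigma_1=-\eta^2\in\R\,\sigma_2\wedge\sigma_3$. An SKT metric therefore requires $\eta^2=0$. This leaves (A) with $rs=0$ and (C) with $\eta=rf^{23}$. The latter is excluded by
\[
d\sigma_3=(f^{34}-f^{25})\wedge f^6,\qquad d^c\sigma_3=(f^{25}-f^{34})\wedge f^1,\qquad dd^c\sigma_3=2\,\sigma_1\wedge\sigma_2 .
\]
In (D) we have
\begin{align*}
d\sigma_1&=(r\sigma_2+c\sigma_3)\wedge f^2-s\,\sigma_2\wedge f^1-af^{126},\\
d^c\sigma_1&=-(r\sigma_2+c\sigma_3)\wedge f^1-s\,\sigma_2\wedge f^2+af^{123},\\
dd^c\sigma_1&=-2rc\,\sigma_2\wedge\sigma_3,
\end{align*}
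so $rc=0$ is necessary. In both (A) and (D) the forms $\sigma_2,\sigma_3$ are closed. Thus $\omega=\sigma_1+\sigma_2+\sigma_3$ is SKT in the stated cases.

(ii) By \eqref{parts}, a metric is balanced if and only if $df^k\wedge\omega^2=0$ for all $k$. The equation for $k=1$ excludes (A) with $rs\geq0$ and (C) with $df^1=rf^{23}$. In (D), the equations for $k=3,2,1$ give in turn $a=0$, $s=0$ and $rc<0$.

Conversely, let $\omega=\sum_j m_j\sigma_j$ with $m_j>0$. Then $\sigma_j\wedge\omega^2=\omega^3/(3m_j)$, and $f^{kl}\wedge\omega^2=0$ for all other $k<l$. So we can take $(m_1,m_2,m_3)=(1,|r|,|s|)$ in (A), $(1,1,1)$ in (B) and (C), and $(1,|r|,|c|)$ in (D).
\end{proof}

The following statement contains the six-dimensional classifications of \cite[Sections 4 and 6]{FP1}. SKT and balanced metrics with no condition on the position of $J\fn^1$ were studied in \cite{FP2}.

\begin{corollary}
Let $\fg$ be as in Theorem \ref{main}. Up to isomorphism:
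\begin{itemize}
\item[\rm(i)] SKT structures with $J\fn^1\not\subset\fn$ exist exactly on $\mathfrak h_3\oplus\frs{3.3}^0$, $\frs{4.7}\oplus\R^2$ and $\frs{6.52}^{0,b}$;
\item[\rm(ii)] SKT structures with $J\fn^1\subset\fn$ exist exactly on $\frs{4.6}\oplus\R^2$, $\frs{4.7}\oplus\R^2$, $\frs{6.25}$, $\frs{6.51}^{a,0}$, $\frs{6.158}$ and $\frs{6.164}^a$;
\item[\rm(iii)] balanced structures with $J\fn^1\not\subset\fn$ exist exactly on $\frs{6.159}$, $\frs{6.162}^1$, $\frs{6.165}^a$, $\frs{6.166}^a$ and $\frs{6.167}$;
\item[\rm(iv)] balanced structures with $J\fn^1\subset\fn$ exist exactly on $\frs{5.16}\oplus\R$.
\end{itemize}
In {\rm(i)} and {\rm(iii)} the metric can be chosen with $J\fn^1=\fn^{\perp_g}$. No complex structure on $\fg$ admits both an SKT and a balanced metric. In particular, $\fg$ has no K\"ahler structure.
\end{corollary}

\begin{proof}
The proof of Theorem \ref{main} takes the normal forms allowed by Proposition \ref{metrics} to the algebras listed here. Conversely, in (i)--(iii) the complex structures given in Theorem \ref{main} meet the conditions of Proposition \ref{metrics}. In (iv), use $x=-f_4$ in place of $x=f_4$, which gives (D) with $a=s=0$, $c=1$ and $r=-1$. In (A)--(C), orthogonality of the basis implies $J\fn^1=\R f_6=\fn^{\perp_g}$. Finally, the two conditions in Proposition \ref{metrics} exclude each other.
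\end{proof}

\end{document}
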